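\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Dead end words in lamplighter groups without computing word length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cleary and Taback that the
lamplighter groups have dead end elements of arbitrary depth with
respect to their standard generators. We choose a longest element of a
finite set, and locate its cursor by interchanging two commuting
subwords of a geodesic. The length of this element is never computed.
The same argument determines its depth exactly and extends to other
wreath products.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

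The purpose of this note is to give a simple reason why the lamplighter
groups
$$
L_n=\langle a,t \mid a^n,\ [t^iat^{-i},t^jat^{-j}]\ \ (i,j\in\Z)\rangle,
\qquad n\geq 2,
$$
have deep dead ends. We picture an element of $L_n$ as a row of light
bulbs indexed by $\Z$, together with a cursor pointing at one of them.
A dead end is a local maximum of word length, and its depth is the
radius of the largest ball around it on which it remains a maximum.
Cleary and Taback \cite[Theorem 4.3]{ct} proved that there is no bound
on the depth of dead ends in $L_n$ with respect to $\{a,t\}$.

Their proof develops two normal forms, derives a formula for word
length, and applies it to the element whose bulbs in $[-m,m]$ are all
as far from off as possible. The full formula can be avoided, but two
matching estimates then remain. A count of letters shows that this
element has length at least $4m+(2m+1)\lfloor n/2\rfloor$, and a sweep
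of the interval, in a direction depending on the cursor, spells each
nearby element with at most that many letters. Cleary and Riley
\cite{cr} use such a pair of estimates in a finitely presented group,
and Epperlein and Meyerovitch \cite[Example 3.16]{em} give a brief
check of explicit dead ends in $L_2$. Silva \cite{silva} treats more
general base groups, starting from the length formula of Parry
\cite{parry}. Warshall \cite{wlatt,wlog} requires the two estimates to
match only up to an additive constant, and then finds a dead end nearby
using his Fuzz Lemma.

The proof below needs neither estimate. Among the elements whose
outermost lit bulbs are at $\pm m$ and whose cursor is in $[-m,m]$, we
take a longest one. A single commutation shows that its cursor is at
the origin, and this places it far from the boundary of the set. No
normal form is needed, the letters $a^{\pm1}$ are never counted, and
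the value of $n$ plays no role.

The ingredients have precedents. Confining the bulbs and the cursor to
$[-m,m]$ comes from \cite{ct}, and the position of the cursor in a dead
end can be read off from the length formula there. The Fuzz Lemma
\cite[Proposition 6]{wlatt} also produces a dead end without naming it.
Permuting subwords of a geodesic which lie in an abelian kernel is used
in \cite[Section 5]{wlog}, where the goal is to bound depth for other
generating sets. We have not found these ideas combined elsewhere so as
to dispense with the length estimates.

Section \ref{sec:background} fixes notation, and the complete proof is
in Section \ref{sec:proof}. The remainder is supplementary: we find the
exact depth in Section \ref{sec:exact}, and in Section
\ref{sec:general} we recover the explicit dead ends of \cite{ct} and
the extension to other wreath products \cite[Theorem 6.1]{ct}. The
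proofs use no results from the papers cited.

\section{Background}
\label{sec:background}

\subsection{Wreath products}

Let $G$ be a non-trivial group with a finite generating set $X$. The
wreath product $G\wr\Z=\bigl(\bigoplus_{\Z}G\bigr)\rtimes\langle
t\rangle$ is generated by $X\cup\{t\}$. An element $g$ assigns a state
in $G$ to the bulb at each integer, and has a cursor position
$c(g)\in\Z$. A bulb is {\em lit} if its state is non-trivial, and only
finitely many bulbs are lit. We read a word from left to right,
starting with no bulb lit and the cursor at $0$. The letter $t$ moves
the cursor one step right, $t^{-1}$ moves it one step left, and a
letter of $X^{\pm1}$ multiplies the state of the bulb under the cursor
on the right by that letter. Sending $t$ to $t^{-1}$ and fixing $X$
defines an automorphism which reflects this picture in the origin and
preserves word length.

The group $L_n$ is the case $G=\Z_n$, $X=\{a\}$. Here the kernel
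$\bigoplus_{\Z}\Z_n$ of the homomorphism $c$ is abelian. Thus {\em any
two words which return the cursor to where it started commute in
$L_n$}.

\subsection{Dead ends}

We write $|g|$ for the word length of $g$. A word is {\em geodesic} if
no shorter word represents the same element.

\begin{definition}
The {\em depth} of an element $g$ of a group with a given finite
generating set is the supremum of the integers $r\geq0$ such that
$|gx|\leq|g|$ whenever $|x|\leq r$. We call $g$ a {\em dead end} if its
depth is at least $1$.
\end{definition}

Depth is always finite in an infinite group, while a longest element of
a finite group has infinite depth.

\section{Dead end words in lamplighter groups}

\subsection{Dead ends of arbitrary depth}
\label{sec:proof}

\begin{theorem}[Cleary and Taback]
\label{thm:main}
For all $n\geq2$ and $m\geq1$, the group $L_n$ contains a dead end of
depth at least $m$ with respect to $\{a,t\}$.
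\end{theorem}

\begin{proof}
Let $S$ be the set of elements whose leftmost lit bulb is at $-m$,
whose rightmost lit bulb is at $m$, and whose cursor is in $[-m,m]$.
This set is finite and non-empty. Let $g$ be a longest element of $S$.

We claim that the cursor of $g$ is at the origin. If not, we may assume
by reflection that it is at $k>0$, so that $gt^{-1}\in S$. A geodesic
word for $gt^{-1}$ takes the cursor from $0$ to $m$, to light that
bulb, and ends at $k-1$. It therefore steps from $k-1$ to $k$, and
later from $k$ to $k-1$. Displaying these two steps, we write the word
as $u\,t\,v\,t^{-1}w$. The subwords $tvt^{-1}$ and $w$ both start and
end at $k-1$, so they commute, and
\begin{equation}
\label{eq:swap}
g\;=\;u\,(tvt^{-1})\,w\,t\;=\;u\,w\,(tvt^{-1})\,t\;=\;u\,w\,t\,v .
\end{equation}
The last word has one letter fewer than the geodesic. Hence
$|g|<|gt^{-1}|$, contradicting the choice of $g$.

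Starting from the origin, the cursor needs $m$ letters to reach
$\pm m$, and one more to change the bulb there or to move past it. So
whenever $|x|\leq m$ we have $gx\in S$, and therefore $|gx|\leq|g|$.
\end{proof}

For example, when $m=1$ the word $(tat^{-1})(t^{-1}at)$ lights the
bulbs at $\pm1$ and returns to the origin. Making the trip to the right
last, and not coming back, gives the shorter word $(t^{-1}at)\,ta$,
which lights the same bulbs and ends at $1$.

\subsection{The exact depth}
\label{sec:exact}

The same identity gives more than Theorem \ref{thm:main} asks for.

\begin{proposition}
\label{prop:exact}
Every longest element $g$ of $S$ has depth exactly $2m$.
\end{proposition}

\begin{proof}
The derivation of \eqref{eq:swap} did not use maximality. It shows that
moving the cursor of any element of $S$ one step toward the origin
increases its length. Hence $|h|\leq|g|-|c(h)|$ for all $h\in S$.

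Consider a path of length at most $2m$ from $g$ in the Cayley graph. If
the cursor never reaches $\pm m$, the path stays in $S$. Otherwise it
first does so at an element of $S$, of length at most $|g|-m$, and at
most $m$ steps remain. In both cases the endpoint has length at most
$|g|$.

Now take a geodesic word for $gt^{2m+1}$, and delete each letter which
starts or ends with the cursor to the right of $m$. At least $m+1$
letters are deleted, and the remaining word represents $gt^m$. Thus
$|gt^{2m+1}|\geq|gt^m|+m+1\geq|g|+1$.
\end{proof}

So every positive even integer is the depth of a dead end in $L_n$.
When $n$ is even, no other depth is possible. Indeed, all relators then
have even length, so an element of length $|g|+1$ is at odd distance
from $g$.

\section{Other wreath products}
\label{sec:general}

We return to $G\wr\Z$ with the generating set $X\cup\{t\}$, and write
$|\cdot|_X$ for word length in $G$.

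\begin{theorem}[Cleary and Taback]
\label{thm:general}
Let $b\in G$ be a dead end of depth $d\leq\infty$, and let $m\geq1$.
Then the element $g_m=\prod_{i=-m}^{m}t^ibt^{-i}$ has depth at least
$\min(m,d)$ and at most $d$. In particular, if $d$ is finite then
$G\wr\Z$ has dead ends of depth exactly $d$, and if $d$ is infinite
then it has dead ends of arbitrary depth.
\end{theorem}

\begin{proof}
Define $S$ as before, requiring also that the state of every bulb have
length at most $|b|_X$. Then $S$ is finite. It contains $g_m$, since a
dead end of a non-trivial group is not the identity.

A longest element $g$ of $S$ again has its cursor at the origin. To see
this, repeat the proof of Theorem \ref{thm:main}, displaying the last
step from $k$ to $k-1$ and the last step from $k-1$ to $k$ before it.
Then $tvt^{-1}$ changes only bulbs in $[k,\infty)$, and $w$ changes
only bulbs in $(-\infty,k-1]$. These subwords therefore still commute,
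and \eqref{eq:swap} holds.

Next suppose that $h$ and $h'$ differ only in the state of one bulb,
which is $p$ in $h$ and $p'\neq1$ in $h'$. A geodesic word for $h'$
applies at least $|p'|_X\geq1$ letters to that bulb. Replacing one of
them by a geodesic word for $p$ and deleting the others, we obtain
\begin{equation}
\label{eq:bulb}
|h|\leq|h'|-|p'|_X+|p|_X .
\end{equation}
Thus setting the bulbs of $g$ in $[-m,m]$ to $b$, one at a time, never
decreases length, and $g_m$ is also a longest element of $S$.

A word $x$ of length at most $\min(m,d)$, read from the origin, keeps
the cursor in $[-m,m]$ and changes only bulbs strictly between $-m$ and
$m$. It multiplies the state of each by an element of length at most
$d$. Hence $g_mx\in S$ and $|g_mx|\leq|g_m|$. Finally, if $d$ is
finite, there is $y\in G$ with $|y|_X\leq d+1$ and $|by|_X>|b|_X$.
Applying \eqref{eq:bulb} with $h=g_m$ and $h'=g_my$ gives
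$|g_my|>|g_m|$, so the depth of $g_m$ is at most $d$.
\end{proof}

For $G=\Z_n$ and $b=a^{\lfloor n/2\rfloor}$, the elements $g_m$ are the
dead ends exhibited in \cite{ct}. The proof shows that $g_m$ is a
longest element of the set $S$ of Section \ref{sec:proof}, so by
Proposition \ref{prop:exact} its depth is exactly $2m$.

\end{document}
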